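# Asymptotic Risk of Bayesian Predictive Densities When the Distribution of the Target Variable Is Arbitrary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komaki (2015) expressed the asymptotic Kullback–Leibler risk difference of two Bayesian predictive densities through the Laplacian of a predictive metric, built from the Fisher information matrices of the data and of the target variable. We remove all regularity conditions on the target. Its density may be discontinuous, its Fisher information may be singular or infinite, and it may contain any number of future observations. The formula remains true once the Fisher information of the target is replaced by that of the target model smoothed at the scale of the sampling error. It holds uniformly over all targets after integration against a test function, with relative error $O(N^{-1/2+\varepsilon})$ for sample size $N$. The exponent is optimal, and the integration cannot be omitted in general. For smooth targets and for all equivariant targets, the formula holds pointwise. A matching lower bound shows that, when the rescaled metrics converge, the volume element prior can be improved if and only if a non-constant positive superharmonic function exists. For uniformly distributed targets, shrinkage reduces the risk by order $N^{-3/2}$ instead of $N^{-2}$.

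## 1. Introduction

Let $x^N=(x(1),\dots,x(N))$ be a random sample from $p(x\mid\theta)$, where $\theta$ ranges over an open set $\Theta\subset\mathbb R^d$. We wish to predict a variable $y$ that is independent of $x^N$ given $\theta$ and has density $\tilde p(y\mid\theta)$. A prior density $\pi$ yields the Bayesian predictive density
$$
\tilde p_\pi(y\mid x^N)=\frac{\int \tilde p(y\mid\theta)p(x^N\mid\theta)\pi(\theta)\,d\theta}{\int p(x^N\mid\theta)\pi(\theta)\,d\theta}.
$$
We fix a reference prior $\pi_0$ and evaluate a predictive density $\hat p$ by
$$
R_N(\theta;\hat p):=\mathrm E\left[\log\frac{\tilde p_{\pi_0}(y\mid x^N)}{\hat p(y;x^N)}\,\middle|\,\theta\right].
$$
This is the Kullback–Leibler risk of $\hat p$ minus that of $\tilde p_{\pi_0}$ whenever the risks are finite. We write $R_N(\theta;\pi)$ when $\hat p=\tilde p_\pi$.

Let $g$ and $\tilde g$ be the Fisher information matrices of $x(1)$ and $y$. Komaki (2015) introduced the predictive metric $\mathring g=g\tilde g^{-1}g$, with volume element $\pi_{\mathrm P}$ and Laplacian $\mathring\Delta$. His main theorem states that, for $\pi_0=\pi_{\mathrm P}$ and $\pi=f\pi_{\mathrm P}$,
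$$
N^2R_N(\theta;\pi)=2\,\frac{\mathring\Delta f^{1/2}}{f^{1/2}}+o(1).\tag{1}
$$
Thus superharmonic functions give improved priors. The proof builds on expansions of Fushiki, Komaki and Aihara (2004).

When $x(i)$ and $y$ have the same distribution, results of this kind are due to Hartigan (1998) and Komaki (2006). In that setting, Sweeting, Datta and Ghosh (2006) allow any number of future observations. Yano and Komaki (2015) treat different distributions with a number of future observations proportional to $N$, at an order where the prior does not yet appear. Exact results are available for normal models (Kobayashi and Komaki, 2008; George and Xu, 2008) and for infinitely divisible location models (Takanashi and McAlinn, 2026). The relation between admissibility and positive solutions of elliptic equations goes back to Brown (1971). For its second-order form in regular models, see Levit (1985), Hartigan (2010) and Roshka (2026).

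Formula (1) requires a fixed smooth target model whose Fisher information is finite and nonsingular. Already for a target that is uniform on $(0,\theta)$, the metric $\mathring g$ is undefined and the normalization $N^2$ is wrong.

We show that regularity is needed only for the data. A predictive density averages the target model over a posterior that is nearly normal with covariance $(Ng)^{-1}$. The Fisher information $\tilde g_N$ of the model smoothed in this way always exists, and it takes the place of $\tilde g$ in (1). Smoothed Fisher information was used for finite-sample location estimation by Gupta, Lee, Price and Valiant (2022). Like (1), our results are asymptotic and local in $\theta$. They do not assert domination on all of $\Theta$ for a fixed $N$.

Section 2 gives the expansion for an arbitrary target and its pointwise versions. Section 3 gives a lower bound for all predictive densities and determines when an improvement is possible. Section 4 contains three examples, the first of which shows that the results are sharp.

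## 2. An expansion of the risk for an arbitrary target

Repeated indices are summed. We impose the following conditions on the data model and the priors.

**(A1)** The density $p(x\mid\theta)$ is positive and $C^\infty$ in $\theta$. For each compact $K\subset\Theta$ and each multi-index $\alpha\ne0$, every moment of $\sup_{\theta'\in K}|\partial^\alpha\log p(x\mid\theta')|$ under $p(x\mid\theta)$ is bounded over $\theta\in K$.

**(A2)** The matrix $g$ is positive definite. For each compact $K$ and $\delta>0$, there are $C,c>0$ such that every $\theta\in K$ can be tested against $\{|\theta'-\theta|\ge\delta\}$, using $x^N$, with error probabilities at most $Ce^{-cN}$.

**(A3)** Each prior $\pi$ under comparison, including $\pi_0$, is positive and $C^\infty$. For some $N_0$, every moment of
$$
\log^+\frac{\int\pi(\theta')p(x^{N_0}\mid\theta')\,d\theta'}{p(x^{N_0}\mid\theta)}
$$
under $\theta$ is locally bounded in $\theta$.

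These conditions are in force throughout, and improper priors are allowed. A *target* is any jointly measurable family of probability densities $\tilde p(y\mid\theta)$ with respect to a $\sigma$-finite measure $dy$. The sample space, the measure and the family may all depend on $N$.

Extend the target family measurably to $\theta\in\mathbb R^d$. For $\theta\in\Theta$, consider the experiment
$$
V\sim \mathrm N_d(0,g(\theta)^{-1}),\qquad y\mid V\sim\tilde p(y\mid\theta+N^{-1/2}V).\tag{2}
$$
Let $\tilde g_N(\theta)$ be the Fisher information at $u=0$ of the family $u\mapsto \mathrm E_V\,\tilde p(y\mid\theta+u+N^{-1/2}V)$. The score of this family is $N^{1/2}g\,\mathrm E(V\mid y)$, so
$$
\tilde g_N=N\,g\,a\,g,\qquad a(\theta):=\operatorname{Cov}\{\mathrm E(V\mid y)\}.\tag{3}
$$
In particular $0\le\tilde g_N\le Ng$. By Lemma A2, $\tilde g_N$ is smooth, and the choice of extension changes it by less than any power of $1/N$ on compact sets.

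Define
$$
\mathring g_N^{ij}:=(g^{-1}\tilde g_Ng^{-1})^{ij}=Na^{ij},\qquad
\mathring\Delta_Nu:=\pi_0^{-1}\partial_i\big(\pi_0\,\mathring g_N^{ij}\partial_ju\big).
$$
No inverse of $\tilde g_N$ is needed. When it exists, we call $g\tilde g_N^{-1}g$ the *smoothed predictive metric*, and $\mathring\Delta_N$ is its Laplacian with weight $\pi_0$.

Fix compact sets $K_0,K\subset\Theta$ with $K_0\subset\operatorname{int}K$. The size of the coefficients $\mathring g_N^{ij}$ is measured by
$$
I_N:=\sup_{\theta\in K}\operatorname{tr}\tilde g_N(\theta).
$$

**Theorem 1.** Let $\pi=f\pi_0$. For all $\varepsilon,r>0$ there are $C$, $J$ and $N_1$, not depending on the target, such that
$$
\left|\int\psi\left\{N^2R_N(\theta;\pi)-2\,\frac{\mathring\Delta_Nf^{1/2}}{f^{1/2}}\right\}\pi_0\,d\theta\right|
\le C\|\psi\|_{C^J}\big(N^{-1/2+\varepsilon}I_N+N^{-r}\big)\tag{4}
$$
for every $N\ge N_1$, every target, and every smooth $\psi$ supported in $K_0$.

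Example 1 shows that the exponent $1/2$ is optimal and that the test function cannot be removed for all targets. It can be removed for the following two classes.

**(E) Equivariant targets.** The space $\Theta$ is a Lie group acting measurably on the sample space of $y$, with $d(by)=j(b)\,dy$ and $j(b)\tilde p(by\mid b\theta)=\tilde p(y\mid\theta)$ for all $b,\theta,y$. Let $\pi_{\mathrm L}$ be the left Haar density. In this case we require (A3) with its integral replaced by
$$
\int\sup_{b\in U}\Big\{\frac{\pi}{\pi_{\mathrm L}}(b\theta')\,p(x^{N_0}\mid b\theta')\Big\}\pi_{\mathrm L}(\theta')\,d\theta'\tag{5}
$$
for some compact neighborhood $U$ of the identity.

This class contains linear regression, scale and location-scale targets with an arbitrary joint density of the errors. The data model need not be invariant.

**(S) Smooth targets.** The target consists of $M=M_N\ge1$ independent observations from a fixed model satisfying (A1), with Fisher information $\tilde g$ per observation. Either $M=O(N)$ and $\tilde g$ has arbitrary, possibly varying, rank, or $\tilde g$ is positive definite and $M$ is bounded by a power of $N$.

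**Theorem 2.** Let $\pi=f\pi_0$ and $\varepsilon,r>0$.

(a) For large $N$, uniformly over all targets in (E),
$$
\sup_{\theta\in K_0}\left|N^2R_N(\theta;\pi)-2\,\frac{\mathring\Delta_Nf^{1/2}}{f^{1/2}}\right|\le C\big(N^{-1/2+\varepsilon}I_N+N^{-r}\big).\tag{6}
$$

(b) For a target in (S), put $c_N=NM/(N+M)$. Then, uniformly on $K$,
$$
\tilde g_N=M\tilde g\,(Ng+M\tilde g)^{-1}Ng+O(N^{-1/2}c_N).\tag{7}
$$
Moreover, (6) holds with $\tilde g_N$ replaced by the leading term in (7) and $I_N$ replaced by $c_N$.

Both theorems are proved in the Appendix. For $M=1$, the leading term in (7) is $\tilde g+O(N^{-1})$, and the same holds for its derivatives. Thus part (b) contains (1), with remainder $O(N^{-1/2+\varepsilon})$.

## 3. Prior construction based on the smoothed predictive metric

The same metric limits what can be gained by any predictive density, Bayesian or not.

**Theorem 3.** Let $\psi$ be smooth and supported in $K_0$, and let $\varepsilon,r>0$. There are $C$ and $N_1$ such that
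$$
N^2\int\psi^2R_N(\theta;\hat p)\,\pi_0\,d\theta\ \ge\ -2\int\mathring g_N^{ij}\,\partial_i\psi\,\partial_j\psi\,\pi_0\,d\theta-C\big(N^{-1/4+\varepsilon}I_N+N^{-r}\big)
$$
for every $N\ge N_1$, every target, and every predictive density $\hat p$.

The proof is in the Appendix.

Suppose now that $\Theta$ is connected and that $\tilde g_N/c_N\to\tilde g_*$ locally uniformly, where $\inf_Nc_N>0$ and $\tilde g_*$ is smooth and positive definite. Let $\pi_{\mathrm P}$ and $\mathring\Delta_*$ be the volume element and the Laplacian of $\mathring g_*=g\tilde g_*^{-1}g$. We take $\pi_0=\pi_{\mathrm P}$, assuming that it satisfies (A3).

We say that a sequence $\hat p_N$ *improves* on $\tilde p_{\pi_{\mathrm P}}$ if there is a continuous function $W\ge0$, not identically zero, such that
$$
\limsup_{N\to\infty}\frac{N^2}{c_N}\int\psi\,R_N(\theta;\hat p_N)\,\pi_{\mathrm P}\,d\theta\le-\int\psi W\pi_{\mathrm P}\,d\theta
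$$
for all nonnegative $\psi\in C_c^\infty(\Theta)$.

**Corollary 1.**

(i) In the sense of distributions,
$$
\frac{N^2}{c_N}R_N(\theta;f\pi_{\mathrm P})\longrightarrow2\,\frac{\mathring\Delta_*f^{1/2}}{f^{1/2}}.\tag{8}
$$
The convergence is locally uniform if the target is in (E) or (S) and $\tilde g_N/c_N-\tilde g_*=O(N^{-\gamma})$ on compact sets for some $\gamma>0$.

(ii) Some sequence of predictive densities improves on $\tilde p_{\pi_{\mathrm P}}$ if and only if $(\Theta,\mathring g_*)$ carries a non-constant positive superharmonic function. In that case a fixed prior $f\pi_{\mathrm P}$ with bounded $f$ gives an improvement.

*Proof.* Integration by parts in (4) removes the derivatives from $\mathring g_N^{ij}$ and gives (8). Under the additional assumptions, the error against $\psi$ is $O(N^{-\gamma'}\|\psi\|_{C^J})$ for some $\gamma'>0$. Steps 1–3 in the proof of Theorem 2 convert this into uniform convergence.

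For (ii), we use the following alternative (Grigor'yan, 1999, Theorem 5.1). If a non-constant positive superharmonic function exists, the manifold has a finite Green function $G$. Otherwise every compact set has capacity zero.

In the first case, take a nonzero $w\in C_c^\infty$ with $w\ge0$, and put $u=1+Gw$. This function is smooth, is bounded by the maximum principle, and satisfies $\mathring\Delta_*u=-w$. Hence $u^2\pi_{\mathrm P}$ satisfies (A3), and (8) gives an improvement with $W=2w/u$.

In the second case, for each compact set there are $\psi_k\in C_c^\infty$ that equal one on it and whose Dirichlet integrals tend to zero. If an improvement existed, Theorem 3 would give $\int\psi_k^2W\pi_{\mathrm P}\,d\theta\to0$. Hence $W=0$, a contradiction. ∎

For a smooth target with $\tilde g>0$ and $M/(N+M)\to t$, formula (7) gives
$$
\mathring g_*=(1-t)\,g\tilde g^{-1}g+t\,g .
$$
As the number of future observations grows, the metric therefore moves along a segment from Komaki's predictive metric to the Fisher–Rao metric of the data.

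## 4. Examples

The data models below are normal or Poisson, so (A1) holds. Condition (A2) follows by comparing the empirical distribution function with the true one.

**Example 1. Normal models**

Let $x\sim \mathrm N(\theta,1)$, $\pi_0=1$ and $\pi=e^\theta$. The two posteriors are $\mathrm N(\bar x,1/N)$ and $\mathrm N(\bar x+1/N,1/N)$.

First let $y=\theta+N^{-1/2}e$, where $e$ is bounded and has a density. Let $m$ be the density of $e+Z$, with $Z$ an independent standard normal variable, and let $I$ be its Fisher information for location. Then $\tilde g_N=NI$ and $2\mathring\Delta_Nf^{1/2}/f^{1/2}=NI/2$. Direct calculation gives
$$
N^2R_N(\theta;\pi)=N^2\int m(u)\log\frac{m(u)}{m(u-N^{-1/2})}\,du=\frac{NI}2+\frac{N^{1/2}}6\int m\,(\log m)'''\,du+O(1).
$$
Here $(\log m)'''(u)$ is the third cumulant of $e$ given $e+Z=u$. If $e$ is a sufficiently small multiple of a variable with nonzero third cumulant, the last integral is nonzero by bounded convergence. The errors in (4) and (6) are then of exact order $N^{-1/2}I_N$.

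Next let $y=1\{\theta>0\}$. The one-sided limits of $R_N(\theta;\pi)$ at zero differ by
$$
\mathrm E\left[\log\frac{\mathrm E(e^{\theta'}\mid\bar x,\theta'>0)}{\mathrm E(e^{\theta'}\mid\bar x,\theta'\le0)}\,\middle|\,\theta=0\right]\ge \mathrm E\big[\mathrm E(\theta'\mid\bar x,\theta'>0)\mid\theta=0\big]=cN^{-1/2},
$$
where $\theta'\sim \mathrm N(\bar x,1/N)$ and $c>0$. So no continuous function approximates $N^2R_N$ uniformly within $o(N^{3/2})$, whereas $I_N\le N$. The pointwise version of Theorem 1 for all targets is therefore false.

**Example 2. Location-scale models**

Let $x\sim \mathrm N(\mu,\sigma^2)$ and $y_k=\mu+\sigma e_k$ for $k=1,\dots,M$. The vector $e$ may have any density that is symmetric under $e\mapsto-e$. We use the same formula to extend the target to $\sigma<0$.

We have $g=\sigma^{-2}\operatorname{diag}(1,2)$. Affine invariance and symmetry give $\tilde g_N=\sigma^{-2}\operatorname{diag}(\tilde a_N,\tilde b_N)$ with constants $\tilde a_N,\tilde b_N$. For $\pi_0=\sigma^{-2}$,
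$$
\mathring\Delta_N=\sigma^2\Big(\tilde a_N\partial_\mu^2+\frac{\tilde b_N}4\partial_\sigma^2\Big).
$$
Suppose that $f\le C(1+\sigma)$. With $N_0=3$ and $S$ the sum of squared deviations of the first three observations, (5) is at most
$$
C\int_0^\infty(1+|\bar x|+\sigma)(1+\sigma)\sigma^{-5}e^{-cS/\sigma^2}d\sigma .
$$
The positive part of its logarithm has all moments, so Theorem 2(a) applies to every such target.

We evaluate $\tilde g_N$ when $y$ is uniform on an interval of length $\ell(\theta)$ whose endpoints are linear in $\theta$. For a moving endpoint with gradient $n$, put $\varsigma=(n^\top g^{-1}n)^{1/2}$. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Then
$$
\tilde g_N=\kappa\sqrt N\sum_{\text{moving endpoints}}\frac{nn^\top}{\ell\,\varsigma}+O(N^\varepsilon),\qquad\kappa:=\int_{-\infty}^\infty\frac{\varphi(z)^2}{\Phi(z)}\,dz.\tag{9}
$$

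To prove (9), restrict (2) to $|V|\le N^\beta$ by Lemma A2(i). On this set $1/\ell$ varies by a factor $1+O(N^{\beta-1/2})$. If $y$ is farther than $CN^{\beta-1/2}$ from the moving endpoints, then $\mathrm E(V\mid y)=O(N^{2\beta-1/2})$. If instead $y$ is near an endpoint, at signed distance $N^{-1/2}\varsigma z$ inside it, then $y$ confines $V$ to a half-space of probability $\Phi(z)$. The integral of $V$ over this half-space is $\pm g^{-1}n\varphi(z)/\varsigma$. Integration over $y$ gives (9) with error $O(N^{4\beta})$, and $\beta>0$ is arbitrary.

For $y$ uniform on $(\mu-\sigma,\mu+\sigma)$, both $\tilde a_N$ and $\tilde b_N$ therefore equal $\kappa\sqrt{2N/3}+O(N^\varepsilon)$. By Corollary 1, the right invariant prior, for which $f=\sigma$, satisfies
$$
N^{3/2}R_N\to-\frac\kappa8\sqrt{\frac23}.
$$
Now take $f=2\sigma/(\mu^2/4+\sigma^2+1)$, which is a member of the family of Komaki (2015) adapted to the present metric. Then
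$$
N^{3/2}R_N(\theta;f\pi_0)\to-\frac\kappa8\sqrt{\frac23}\,(1+3f^2)
$$
locally uniformly. This prior is better than the right invariant prior at every $\theta$, at order $N^{-3/2}$.

**Example 3. Poisson models**

For $i=1,\dots,d$ with $d\ge3$, let $x_i\sim\mathrm{Po}(\lambda_i)$ and let $y_i$ be uniform on $(0,\lambda_i)$, all independently. The target is equivariant under coordinatewise scaling, although the data are not. By (9),
$$
\tilde g_N=\kappa\sqrt N\operatorname{diag}(\lambda_i^{-3/2})+O(N^\varepsilon).
$$
With $c_N=\kappa\sqrt N$ we obtain
$$
\mathring g_*=\operatorname{diag}(\lambda_i^{-1/2}),\qquad\pi_{\mathrm P}=\prod_i\lambda_i^{-1/4}.
$$
This volume element differs from the Jeffreys prior $\prod_i\lambda_i^{-1/2}$ of the data.

The metric is Euclidean in the coordinates $\frac43\lambda_i^{3/4}$, so $f=(\sum_i\lambda_i^{3/2})^{-(d-2)/2}$ is harmonic. For both $\pi_{\mathrm P}$ and $f\pi_{\mathrm P}$, the integral (5) with $N_0=1$ is at most $C^{1+\sum_ix_i}$. Corollary 1 gives, locally uniformly,
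$$
N^{3/2}R_N(\lambda;f\pi_{\mathrm P})\longrightarrow-\frac{9\kappa\,(d-2)^2}{32\sum_i\lambda_i^{3/2}} .
$$

## Appendix. Proofs of Theorems 1, 2 and 3

Put $\eta=N^{-1/2}$ and $s^2=I_N/N\le C$. We use the following conventions.

- A quantity is *negligible* if it is $O(N^{-r})$ for every $r$. An event is negligible if its probability is.
- We write $A\prec B$, or $A=O_\prec(B)$, if $|A|\le C_{\varepsilon,r}(N^\varepsilon B+N^{-r})$ for all $\varepsilon,r>0$ and large $N$.
- The letter $\xi\ge1$ denotes a random variable with bounded moments of every order. It may change from line to line.
- All bounds are uniform in the target and in $\theta$ over the compact set concerned.

Let $\Omega$ be an open neighborhood of $K$ with compact closure in $\Theta$. For the true value $\theta$, put $L(\theta')=p(x^N\mid\theta')/p(x^N\mid\theta)$, and let $L_0$ be the same ratio for $x^{N_0}$.

By (A1), expectations of polynomials in the derivatives of $\log p$ can be differentiated repeatedly under the integral sign, since the differentiated integrands have locally bounded $L^1$ norms. The Hessian of $N^{-1}\log L$ at $\theta$ is $-g+O(\eta\xi)$. The sample mean of the envelope of the third derivatives is bounded off a negligible event. Taylor's theorem therefore gives, for some $c,\delta_0>0$,
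$$
|\log L(\theta+\eta v)|\le\xi\quad(|v|\le C),\qquad
\log L(\theta+\eta v)\le\xi|v|-c|v|^2\quad(|\eta v|\le\delta_0),\tag{10}
$$
where the second bound holds off a negligible event.

We need three lemmas. The first adapts the testing argument of Schwartz (1965).

**Lemma A1.** Let $0<\beta<1/4$. Let $k\ge0$ be a random function on $\Theta$, independent of $x^N$, such that $Q=\int(1_\Omega+\pi L_0)k\,d\theta'$ satisfies $\log^+Q\le\xi\log N$. Then $\log^+\int\pi Lk\,d\theta'\le\xi\log N$, and
$$
T:=\int_{|\theta'-\theta|>\eta N^\beta}\pi Lk\,d\theta'\le\exp(-N^\beta)
$$
off a negligible event. Consequently $\mathrm E\log(1+N^Ce^\xi T)$ is negligible. By (A3), $k=1$ is allowed.

*Proof.* Given $k$ and $x^{N_0}$, the ratio $L/L_0$ has mean one. Hence $Q^{-1}\int\pi Lk$ has mean at most one, which gives the first claim.

By (10), the part of $T$ with $|\theta'-\theta|\le\delta_0$ is at most $CQ\exp(-cN^{2\beta}/2)$ off a negligible event. Apply the test in (A2) to the last $N-N_0$ observations. The rest of $T$, multiplied by the indicator of acceptance, has conditional mean at most $CQe^{-cN}$. Markov's inequality gives the second claim. The last claim follows from the Cauchy–Schwarz inequality on the exceptional event. ∎

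In experiment (2), write
$$
\mu_P(y)=\mathrm E_V\{P(V)\tilde p(y\mid\theta+\eta V)\},\qquad\delta P=\mathrm E\{P(V)\mid y\}-\mathrm EP(V).
$$
Then $a=\int\mu_V\mu_V^\top/\mu_1\,dy$. Part (iii) below is what replaces smoothness of the target. It says that the information in $y$ about any polynomial in $V$ is controlled by its information about $V$ itself.

**Lemma A2.**

(i) Suppose that $B$ lies between two centered balls with radii of order $N^\beta$, where $\beta>0$. Replacing $\mu_V,\mu_1$ by $\mu_{V1_B},\mu_{1_B}$ changes $a$ negligibly.

(ii) For every $\alpha$, the function $\eta^{|\alpha|}\partial^\alpha a$ is bounded. It is $O_\prec(s^2)$ on compact subsets of $\operatorname{int}K$.

(iii) On such subsets, $\mathrm E|\delta P|^m\prec s^2$ for every polynomial $P$ and every $m\ge2$.

*Proof.* For a unit vector $e$,
$$
e^\top ae=\sup_T\mathrm E\{2T(y)e^\top V-T(y)^2\}.
$$
The restricted version is the same supremum with $1_B(V)$ inserted. Both maximizers have $L^4$ norm $O(N^\beta)$, and $\{V\notin B\}$ is negligible. This proves (i).

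We next record an interpolation fact. Suppose that a function of $z$ with values in a Hilbert space has bounded derivatives of every order on the unit ball, and is $O_\prec(b)$ on $\{|z|\le N^{-\beta}\}$ for each $\beta>0$. Then all its derivatives at zero are $O_\prec(b)$. Indeed, on the small ball its Taylor polynomial of degree $m$ is bounded by the supremum of the function plus $O(N^{-\beta m})$. By equivalence of norms on polynomials, the coefficient of $z^\alpha$ is at most $C_mN^{\beta|\alpha|}$ times this bound. It remains to choose $\beta$ small and then $m$ large.

For (ii), regard $\mu_P$ as an integral of $\tilde p(y\mid\theta')$ against a polynomial times a normal density. Then $\eta\,\partial_i\mu_P=\mu_{P'}$ for a polynomial $P'$ with bounded coefficients. Hence $\eta^{|\alpha|}\partial^\alpha a$ is a sum of expectations of products of conditional moments of $V$. These are bounded by the inequalities of Hölder and Jensen. Since $|a|\le Cs^2$ on $K$, the interpolation fact applied to $a(\theta+\eta z)$ completes (ii).

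For (iii), put $g_z=g(\theta+\eta z)$, let $\varphi_z$ be the density of $\mathrm N_d(z,g_z^{-1})$, and define
$$
k_z(v)=g_z(v-z)\frac{\varphi_z(v)}{\varphi_0(v)},\qquad\rho_z=\mathrm E\Big\{\frac{\varphi_z(V)}{\varphi_0(V)}\,\Big|\,y\Big\}.
$$
We have $\mathrm Ek_z=0$, and a change of measure gives
$$
\mathrm E\big(|\delta k_z|^2/\rho_z\big)=N^{-1}\operatorname{tr}\tilde g_N(\theta+\eta z)\le s^2 .
$$
For $|z|\le N^{-\beta}$, every $L^m$ norm of $\rho_z-1$ is $O(N^{-\beta})$, so $\{\rho_z>2\}$ is negligible. Since $\|\delta k_z\|_4\le C$, it follows that $\|\delta k_z\|_2\prec s$.

The map $z\mapsto\delta k_z\in L^2$ has bounded derivatives of every order, because $\delta$ is a contraction on $L^2$. By the interpolation fact,
$$
\big\|\delta\big(\partial_z^\alpha k_z|_{z=0}\big)\big\|_2\prec s .
$$
The $i$th component of $\partial_z^\alpha k_z|_{z=0}$ is the Hermite polynomial of index $\alpha+e_i$ for $\varphi_0$, plus $\eta$ times a polynomial with bounded coefficients. These Hermite polynomials span the polynomials modulo constants. So for each $P$ there is a polynomial $P'$ with bounded coefficients such that
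$$
\|\delta P\|_2\le O_\prec(s)+\eta\|\delta P'\|_2 .
$$
Iteration proves (iii) for $m=2$. For $m>2$, split according to whether $|\delta P|\le N^\varepsilon$, and use the boundedness of all moments of $\delta P$. ∎

The third lemma is a form of the classical posterior expansion (Johnson, 1970). Put $\hat\theta=\theta+N^{-1}g(\theta)^{-1}\nabla\log L(\theta)$, so that $|\hat\theta-\theta|\le\eta\xi$. Let $\Pi$ be the posterior given $x^N$ under $\pi_01_\Omega$.

**Lemma A3.** Let $\varepsilon,r>0$. Off a negligible event, the law of $(\theta'-\hat\theta)/\eta$ under $\Pi$ is within $O(N^{-r})$ in total variation of a probability measure $w\cdot \mathrm N_d(0,g(\hat\theta)^{-1})$ with $1/2\le w\le2$. In $L^3$ of this normal law,
$$
w=1+\eta P_0+O(N^{-r}),
$$
where $P_0$ is a polynomial with coefficients $O(N^\varepsilon)$ and degree depending only on $r$.

*Proof.* Take a small $\beta>0$, and work on $\{\xi\le N^{\beta/2}\}$. By Lemma A1 and (10), the posterior mass outside $\{\hat\theta+\eta v:|v|\le N^\beta\}$ is negligible off a negligible event. On this ball, Taylor expansion at $\theta$ and completion of the square give
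$$
\log(\pi_0L)(\hat\theta+\eta v)=\text{const}-\tfrac12v^\top g(\hat\theta)v+\eta P(v)+O(N^{-r}).
$$
The degree of $P$ depends only on $r$, and its coefficients are bounded by a power of $\xi$. For small $\beta$ we have $|\eta P|\le N^{-1/4}$ on the ball. Take $w$ proportional to $e^{\eta P}$ on the ball and to $1$ outside it, and expand the exponential. ∎

### Proof of Theorem 1

Normalize $\|\psi\|_{C^J}=1$, where $J$ exceeds the orders of the Taylor expansions below. Choose a finite union $K_1$ of closed balls with $K_0\subset\operatorname{int}K_1$ and $K_1\subset\operatorname{int}K$.

*Step 1: localization.* For either prior, let $m^A$ be the marginal density obtained by integrating over $A$ only. Restricting the prior to $\Omega$ changes the logarithm of its predictive density by at most
$$
\log\Big\{1+\frac{m^{\Omega^c}(x^N,y)}{m^{K_1}(x^N,y)}\Big\}+\log\Big\{1+\frac{m^{\Omega^c}(x^N)}{m^{K_1}(x^N)}\Big\}.
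$$
Draw $\theta$ from that prior restricted to $K_1$. Given $x^N$, the density of $y$ is then $m^{K_1}(x^N,y)/m^{K_1}(x^N)$. By Jensen's inequality, the mean of the first term is at most that of the second. The latter is negligible by Lemma A1, since $m^{K_1}(x^N)\ge\eta^de^{-\xi}p(x^N\mid\theta)$ for $\theta\in K_1$.

The priors are comparable on $K_1$, so we may restrict both to $\Omega$. We may then alter $h=\log f$ outside $\Omega$ so that $h\in C_c^\infty(\mathbb R^d)$.

For a function $u$, put $\bar u=\int u\,d\Pi$ and $\nu_u(y)=\int u(\theta')\tilde p(y\mid\theta')\,\Pi(d\theta')$. The ratio $\tilde p_\pi/\tilde p_{\pi_0}$ equals $\nu_f/(\bar f\nu_1)$. By Fubini's theorem,
$$
\int\psi R_N\pi_0\,d\theta=\int_\Omega \mathrm E(\Xi\mid\theta)\,\pi_0\,d\theta,\qquad\Xi(x^N):=-\int\nu_\psi\log\frac{\nu_f}{\bar f\nu_1}\,dy.\tag{11}
$$
We have $|\Xi|\le C\,\Pi(K_0)$, and
$$
\int_{\Omega\setminus K_1}\mathrm E\{\Pi(K_0)\mid\theta\}\pi_0\,d\theta=\int_{K_0}\mathrm E\{\Pi(\Omega\setminus K_1)\mid\theta\}\pi_0\,d\theta\tag{12}
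$$
is negligible by Lemma A1. Thus only $\theta\in K_1$ matters in (11).

*Step 2: evaluation of $\Xi$.* The function $\nu_\psi\log(\nu_f/\nu_1)$ has bounded gradient on the convex cone $\{|\nu_\psi|\le\nu_1,\ c\nu_1\le\nu_f\le C\nu_1\}$. Therefore $\Xi$ is Lipschitz in $\Pi$ for total variation, uniformly in the target. At a cost $O(N^{-r})$, we replace $\Pi$ by the measure in Lemma A3.

Work in experiment (2) at $\hat\theta$, and regard $\psi$ and $f$ as functions of $V$. Put
$$
X=\delta\{w(\psi-\bar\psi)\},\qquad Y=\delta w,\qquad D=\delta\{w(f/\bar f-1)\}.
$$
Then
$$
\Xi=-\mathrm E\Big[\{\bar\psi(1+Y)+X\}\log\Big(1+\frac D{1+Y}\Big)\Big].
$$
Both $1+Y$ and the argument of the logarithm lie between positive constants. Since $\mathrm ED=0$,
$$
\Xi=\tfrac12\bar\psi\,\mathrm ED^2-\mathrm E(XD)+O\{\mathrm E(|X|+|Y|+|D|)^3\}.
$$
Expand $\psi$ and $f$ at $\hat\theta$. Up to $O(N^{-r})$ in $L^3$,
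$$
X=\eta\,\partial_i\psi\,\delta V^i+\eta^2\delta P_1,\qquad D=\eta\,\partial_ih\,\delta V^i+\eta^2\delta P_2,\qquad Y=\eta\,\delta P_0,
$$
where the polynomials have bounded degree and coefficients $O(N^\varepsilon)$. Also $\bar\psi=\psi(\hat\theta)+O(\eta)$. Lemma A2(iii) now gives
$$
\Xi=\eta^2\Psi(\hat\theta)+O_\prec(\eta^3s^2),\qquad\Psi:=a^{ij}\big(\tfrac12\psi\,\partial_ih\,\partial_jh-\partial_i\psi\,\partial_jh\big).\tag{13}
$$
The exceptional event contributes negligibly because $\Xi$ and $\Psi$ are bounded.

*Step 3: averaging.* The function $\Psi$ is supported in $K_0$. By Lemma A2(ii), the third derivatives of $z\mapsto\Psi(\theta+\eta z)$ are $O_\prec(s^2)$. The vector $(\hat\theta-\theta)/\eta$ is a normalized sum of independent centered vectors with covariance $g(\theta)^{-1}$. Replacing the summands one at a time by normal vectors, as in Lindeberg's method, gives
$$
\mathrm E\{\Psi(\hat\theta)\mid\theta\}=\mathrm E\Psi(\theta+\eta V)+O_\prec(\eta s^2),\qquad V\sim \mathrm N_d(0,g(\theta)^{-1}).
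$$
For $\vartheta\in K_0$, the density of $\theta+\eta V$ at $\vartheta$, integrated against $\pi_0(\theta)\,d\theta$ over $K_1$, is $\pi_0(\vartheta)+O(\eta)$. Hence
$$
\int_{K_1}\mathrm E\{\Psi(\hat\theta)\mid\theta\}\pi_0\,d\theta=\int\Psi\pi_0\,d\theta+O_\prec(\eta s^2).\tag{14}
$$
Finally, integration by parts shows that
$$
N\int\Psi\pi_0\,d\theta=\int\psi\big(\mathring\Delta_Nh+\tfrac12\mathring g_N^{ij}\partial_ih\,\partial_jh\big)\pi_0\,d\theta=\int\psi\,\frac{2\mathring\Delta_Nf^{1/2}}{f^{1/2}}\,\pi_0\,d\theta .
$$
Combine (11), (13) and (14), and note that $N^2\eta^3s^2=N^{-1/2}I_N$. ∎

### Proof of Theorem 2

We let the test function shrink to a point, in the spirit of Bickel and Ghosh (1990). Call a sequence of functions *slowly varying* if, for all $r,\beta>0$, it differs by $O(N^{-r})$ from a sequence of smooth functions whose derivatives of order $m$ are $O(N^{C+\beta m})$. The exponent $C$ may depend on $r$ and $\beta$ but not on $m$.

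*Step 1: from averages to values.* Suppose that $F_N$ is slowly varying and that $|\int\psi F_N\,d\theta|\le b_N\|\psi\|_{C^J}$ for all $\psi$ supported in a fixed neighborhood of $K_0$. Choose a compactly supported smooth kernel with integral one and vanishing moments of orders $1,\dots,m-1$. Convolution at scale $N^{-2\beta}$ and Taylor's theorem give
$$
\sup_{K_0}|F_N|\le C'\big(b_NN^{2\beta(d+J)}+N^{C-\beta m}+N^{-r}\big).
$$
For small $\beta$ and then large $m$, this is $O(N^\varepsilon b_N+N^{-r})$.

Theorem 1 applies to a slightly larger set than $K_0$. It therefore suffices to prove (7) and to show that the two terms compared in (6) are slowly varying. With $m_\pi$ denoting marginal densities,
$$
R_N(\theta;\pi)=\mathrm E\Big\{\log\frac{m_\pi(x^N)}{m_{\pi_0}(x^N)}\,\Big|\,\theta\Big\}-\mathrm E\Big\{\log\frac{m_\pi(x^N,y)}{m_{\pi_0}(x^N,y)}\,\Big|\,\theta\Big\}.\tag{15}
$$
We treat the second term. The first is covered by the argument for (S) with $M=0$.

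In case (E), put $\eta_*=\eta$ and use the group coordinates $\theta'=\theta\exp(\eta_*v)$. In case (S), put $\eta_*=(N+M)^{-1/2}$ and $\theta'=\theta+\eta_*v$.

*Step 2: localization.* We show that both marginals can be restricted to $|v|\le N^\beta$ at negligible cost in (15), for any $0<\beta<1/4$.

In case (S), apply Lemma A1 with $k(\theta')=\tilde p(y\mid\theta')/\tilde p(y\mid\theta)$, which has mean one. This removes $|\theta'-\theta|>\eta N^\beta$. The eigenvalues of $Ng+M\tilde g$ are at least $c(N+M)$, so (10) also holds for the joint likelihood with $\eta_*$ in place of $\eta$. Its second bound removes the remaining region. Its first bound shows that $|v|\le1$ contributes at least $\eta_*^de^{-\xi}\ge N^{-C}e^{-\xi}$ to $\int\pi Lk$, as the last claim of Lemma A1 requires.

In case (E), let $B$ and $B'$ be the images under $v\mapsto\exp(\eta v)$ of the balls of radii $1$ and $1/3$. For large $N$ we have $B'\subset bB$ for all $b\in B'$. Put
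$$
k(\theta')=\tilde p(y\mid\theta')\Big/\int_{\theta B}\tilde p(y\mid\cdot)\,\pi_{\mathrm L}.
$$
For a lower semicontinuous $u\ge0$, let $u^*(\theta')=\sup_{b\in U}u(b\theta')$. We claim that
$$
\mathrm E\Big\{\int uk\,\pi_{\mathrm L}\,\Big|\,\theta\Big\}\le\Big(\int_{B'}\pi_{\mathrm L}\Big)^{-1}\int u^*\pi_{\mathrm L}.\tag{16}
$$
For $b\in B'$, translate by $\theta b\theta^{-1}$, whose inverse belongs to $U$ for large $N$. By equivariance, the left side of (16) is at most
$$
\int\tilde p(y\mid\theta b)\,\frac{\int u^*\tilde p(y\mid\cdot)\,\pi_{\mathrm L}}{\int_{\theta B'}\tilde p(y\mid\cdot)\,\pi_{\mathrm L}}\,dy .
$$
Averaging over $b\in B'$ cancels the denominator and proves (16). The same averaging shows that the denominator of $k$ is almost surely positive.

Take $u=(1_\Omega+\pi L_0)/\pi_{\mathrm L}$, conditionally on $x^{N_0}$. By (5) and (16), the hypothesis of Lemma A1 holds. By (10), $\int_{\theta B}\pi Lk\ge e^{-\xi}$. Lemma A1, with $\beta/2$ in place of $\beta$, gives the localization.

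*Step 3: the risk is slowly varying.* Call $x^N$ in case (E), and $(x^N,y)$ in case (S), the regular observations. There are $\eta_*^{-2}$ of them. On $|v|\le N^\beta$, their log likelihood ratio differs by at most $\xi N^{-r}$ from a Taylor polynomial
$$
\mathcal P(\theta,S,v)=\sum_{1\le|\alpha|\le q}\eta_*^{|\alpha|-1}S_\alpha v^\alpha+\sum_{2\le|\alpha|\le q}\eta_*^{|\alpha|-2}b_\alpha(\theta)v^\alpha .
$$
Here $q$ depends only on $r$, the functions $b_\alpha$ have bounded derivatives, and $S$ is $\eta_*$ times a sum of independent centered vectors.

Up to a factor common to both priors, each localized marginal is therefore approximated by
$$
\int_{|v|\le N^\beta}e^{\mathcal P(\theta,S,v)}\pi^\theta(\eta_*v)\,\omega(dv).
$$
The function $\pi^\theta(u)$ is the prior density in the local coordinates, and it is smooth and positive in $(\theta,u)$. In case (S), $\omega(dv)=dv$. In case (E), $\omega(dv)=\tilde p(\theta^{-1}y\mid\exp(\eta v))\,dv$. In both cases $\omega$ is independent of $S$, and its law does not depend on $\theta$.

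Let $H(\theta,S)$ be the logarithm of the ratio of these integrals for the two priors, averaged over $\omega$. It is bounded. Every derivative of $\mathcal P+\log\pi^\theta$ with respect to $(\theta,S)$ is $O(N^{2\beta})$. Derivatives of the logarithm of the integral are sums of joint cumulants of these derivatives. Thus the derivatives of $H$ of order $m$ are $O(N^{2\beta m})$, whatever $\omega$ is.

Multiply $H$ by a smooth cutoff function of $S/N$. This changes its expectation negligibly. The Fourier transform in $S$ then satisfies, for every $m$,
$$
|\partial_\theta^\alpha\hat H(\theta,t)|\le C_{\alpha,m}N^{C+2\beta|\alpha|}(1+N^{-2\beta}|t|)^{-m}.
$$
The characteristic function of $S$ is a product of $\eta_*^{-2}$ factors of modulus at most one. Each has the form
$$
1+\mathrm E\big(e^{i\eta_*t\cdot Z}-1-i\eta_*t\cdot Z\,\big|\,\theta\big),
$$
where $Z$ depends smoothly on $\theta$ and is centered for every $\theta$. Differentiating under the integral sign and using (A1), we find that the $\theta$-derivative of such a factor of order $\alpha\ne0$ is $O\{\eta_*^2(1+|t|)^{2|\alpha|}\}$. By Leibniz's rule,
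$$
|\partial_\theta^\alpha \mathrm E(e^{it\cdot S}\mid\theta)|\le C_\alpha(1+|t|)^{2|\alpha|}.
$$
Fourier inversion yields $\partial_\theta^\alpha \mathrm E\{H(\theta,S)\mid\theta\}=O(N^{C'+4\beta|\alpha|})$, with $C'$ independent of $\alpha$. Since $\beta$ and $r$ are arbitrary, $N^2R_N$ is slowly varying.

*Step 4: completion of (a).* By Lemma A2(i), we may restrict (2) to the points $\theta\exp(\eta v)$ with $|v|\le N^\beta$. Change the variable $y$ to $\theta^{-1}y$. Then $\theta$ enters the formula for $a$ only through
$$
V=\eta^{-1}\{\theta\exp(\eta v)-\theta\}
$$
and through the normal density written in the coordinate $v$. All $\theta$-derivatives of $V$, and of the logarithm of this density, are $O(N^{2\beta})$. So the restricted version of $a$ has derivatives of order $m$ bounded by $C_mN^{2\beta(m+1)}$.

The difference between $a$ and its restricted version is negligible and, by Lemma A2(ii), has polynomially bounded second derivatives. Its first derivatives are therefore negligible too. Hence $a$ and $\partial_ia$ are slowly varying, and so is $\mathring\Delta_Nf^{1/2}/f^{1/2}$. This proves (a).

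*Step 5: completion of (b).* Put $G=Ng+M\tilde g$, evaluated at $\theta$, and $\zeta=\eta V$. By Lemma A2(i), we may compose the target model with a smooth map that has bounded derivatives, sends $\mathbb R^d$ into a small ball about $\theta$, and is the identity near $\theta$. Let $\tilde l$ be the resulting log likelihood of $y$. Gaussian integration by parts gives
$$
Ng\,\mathrm E(\zeta\mid y)=\mathrm E\{\nabla\tilde l(\theta+\zeta)\mid y\}.
$$
Taylor expansion at the true value $\theta+\zeta$ gives
$$
\nabla\tilde l(\theta+\zeta)=\nabla\tilde l(\theta)-M\tilde g\zeta+e,\qquad\|e\|_2\le C(\sqrt M\eta+M\eta^2).
$$
Combining the two identities,
$$
G\,\mathrm E(\zeta\mid y)=\nabla\tilde l(\theta+\zeta)+M\tilde g\zeta+\mathrm E(e\mid y)-e .
$$
The first two terms on the right are uncorrelated, and their sum has covariance $M\tilde g(Ng)^{-1}G+O(M\eta)$. Moreover $\|e\|_2\le C\eta\{M(N+M)/N\}^{1/2}$ and $\|G^{-1}\|\le C/(N+M)$. Therefore
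$$
N^{-1}a=G^{-1}M\tilde g(Ng)^{-1}+O\Big(\frac{\eta M}{N(N+M)}\Big),
$$
which is (7) by (3) and symmetry.

All derivatives of the leading term in (7) are $O(c_N)$, so the corresponding right side of the risk formula is slowly varying. After integration by parts, substituting this term in (4) costs $O(\eta c_N\|\psi\|_{C^1})$. Step 1 proves (b). ∎

### Proof of Theorem 3

The average risk under $\psi^2\pi_0$ is minimized by the Bayesian predictive density for this prior (Aitchison, 1975). Put $f=\psi^2$, and restrict $\pi_0$ to $\Omega$ as in Step 1 of the proof of Theorem 1. Up to a negligible term,
$$
-\int\psi^2R_N(\theta;\hat p)\pi_0\,d\theta\le\int_\Omega \mathrm E(\Xi'\mid\theta)\pi_0\,d\theta,\qquad\Xi':=\int\nu_f\log\frac{\nu_f}{\bar f\nu_1}\,dy .
$$
Since $0\le\Xi'\le\bar f\log(C/\bar f)\le C\,\Pi(K_0)^{1/2}$, identity (12) allows us to keep only $\theta\in K_1$.

Replace $f$ by $\psi^2+N^{-r}$, with $r$ large. By the modulus of continuity of $u\log u$, this changes $\Xi'$ by $O(N^{-r}\log N)$. Afterwards $\Xi'$ is Lipschitz in $\Pi$ with constant $O(\log N)$. We use Lemma A3 and Taylor expansions with remainders $O(N^{-3r})$, which are harmless because $\bar f\ge N^{-r}$. With $D$ and $Y$ as before,
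$$
\Xi'=\bar f\,\mathrm E\Big\{(1+Y)\,\chi\Big(\frac D{1+Y}\Big)\Big\},\qquad\chi(u):=(1+u)\log(1+u)-u .
$$
For $u\ge-1$ we have $\chi(u)\le\min(u^2,\ u^2/2+|u|^3)$.

Write the Taylor polynomial of $\psi(\hat\theta+\eta v)$ as $\psi_0+Q(v)$ with $Q(0)=0$. Let $\tau$ be the largest absolute coefficient of $Q$, so that $\tau\le C(\eta|\nabla\psi(\hat\theta)|+\eta^2)$. By equivalence of norms on polynomials, $\bar f$ is comparable to $b^2:=\psi_0^2+\tau^2+N^{-r}$. The polynomial approximating $f-\bar f$ has coefficients $O(\tau b)$. Lemma A2(iii) therefore gives
$$
\Xi'\le2\bar f\,\mathrm ED^2\prec\tau^2s^2 .\tag{17}
$$

If $|\psi_0|\ge\eta^{1/2}$, then $\bar f=\psi_0^2\{1+O(\eta^{1/2})\}$. Up to the remainders just mentioned,
$$
D=\frac{2\eta}{\psi_0}\big(\partial_i\psi\,\delta V^i+\eta^{1/2}\delta P\big),
$$
where $P$ has coefficients $O(N^\varepsilon)$. The second bound on $\chi$ and Lemma A2(iii) give
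$$
\Xi'\le2\eta^2\,(a^{ij}\partial_i\psi\,\partial_j\psi)(\hat\theta)+O_\prec(\eta^{5/2}s^2).\tag{18}
$$

If $|\psi_0|<\eta^{1/2}$, we use (17) instead. Since $|\hat\theta-\theta|\le\eta\xi$, the total contribution of this case is
$$
O_\prec\Big(\eta^2s^2\int_{|\psi|<2\eta^{1/2}}|\nabla\psi|^2d\theta+\eta^3s^2\Big).
$$
Integration by parts against the truncation of $\psi$ to $[-t,t]$ shows that
$$
\int_{|\psi|<t}|\nabla\psi|^2d\theta\le t\int\Big|\sum_i\partial_i^2\psi\Big|\,d\theta .
$$
So this contribution is also $O_\prec(\eta^{5/2}s^2)$.

Finally, the proof of (14) applies to the nonnegative function $a^{ij}\partial_i\psi\,\partial_j\psi$. Average (18), multiply by $N^2$, and use $N^2\eta^{5/2}s^2=N^{-1/4}I_N$. ∎
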